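\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mprop}{Proposition}
\newtheorem{mtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
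\renewcommand{\hat}{\widehat}

\begin{document}

\title{Centralizers of subsystems over strongly closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct centralizers for saturated subsystems of a saturated fusion system which need not be normal, subnormal or invariant. At every prime, it suffices that the subsystem has the extension property and that its Sylow subgroup is strongly closed. The main step is to prove that the centralizer of a strongly closed subgroup $T$ is strongly closed in the centralizer of $Z(T)$. In contrast, every saturated fusion system other than that of a $p$-group embeds in a saturated fusion system in which it has no centralizer, even up to conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

In a finite group every subgroup has a centralizer. In a saturated fusion system, centralizers are available only for special subsystems. Puig constructed them for $p$-subgroups, and Aschbacher \cite[Chapter~6]{Asch} for normal subsystems. Semeraro \cite{Sem} studied them by means of weakly normal pairs of linking systems. Henke \cite{H1} found a new construction for normal subsystems, and later extended it to subnormal subsystems with the help of regular localities \cite{H2}.

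\smallskip

The constructions for subsystems all start from some form of normality. We show that the invariance and Frattini conditions in the definition of a normal subsystem are not needed for the existence of a centralizer. We also show that there is no such existence theorem for arbitrary saturated subsystems.

\smallskip

\textbf{Until Theorem~\ref{MainNo}, let $\F$ be a saturated fusion system over a finite $p$-group $S$, and let $T\leq S$ be strongly closed in $\F$.} A subsystem $\E$ over $T$ has the \emph{extension property} if every $\alpha\in\Aut_\E(T)$ extends to some $\hat\alpha\in\Aut_\F(TC_S(T))$ with $[C_S(T),\hat\alpha]\leq Z(T)$. Focal and hyperfocal subgroups are denoted by $\foc$ and $\hyp$.

\begin{mtheorem}\label{MainCSE}
Let $\E$ be any saturated subsystem of $\F$ over $T$, and set
\[\X:=\{X\leq C_S(T)\colon \E\subseteq C_\F(X)\}.\]
\begin{itemize}
\item[(a)] If $\E$ has the extension property, then $\X$ has a unique largest member $C_S(\E)$, and $\foc(C_\F(T))\leq C_S(\E)$.
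\item[(b)] In general, there is a subgroup $Y_\E\leq C_S(T)$, containing every weakly $\F$-closed subgroup of $C_S(T)$, such that
\[\X=\{X\leq Y_\E\colon \Aut_\E(T)\subseteq C_\F(X)\}.\]
\item[(c)] The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Aut_\E(T)\subseteq C_\F(\hyp(C_\F(T)))$.
\item[(ii)] There is a subgroup $C_S(\E)$ containing $\hyp(C_\F(T))$ such that $\X$ consists of the subgroups of the $C_S(T)$-conjugates of $C_S(\E)$.
\end{itemize}
\end{itemize}
\end{mtheorem}

For normal $\E$, the existence of $C_S(\E)$ is \cite[(6.7)]{Asch} and \cite[Theorem~1(a)]{H1}, and the inclusion in (a) is \cite[Proposition~1]{H1}. Part (a) applies, for example, to every saturated subsystem over $T$ of a normal subsystem over $T$. It also applies whenever $\Out_\E(T)=1$, whether or not $T$ supports a normal subsystem. The hypothesis of (a) cannot be omitted, as a weakly normal example of Semeraro \cite[Section~3]{Sem} shows. By (b), any such failure is caused by $\Aut_\E(T)$ alone. The Sylow subgroup of a subnormal subsystem need not be strongly closed, so neither Theorem~\ref{MainCSE} nor the corresponding result of \cite{H2} contains the other.

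\smallskip

If $\hyp(\F)\leq R\leq S$, write $\F_R$ for the subsystem over $R$ generated by the groups $O^p(\Aut_\F(P))$ with $P\leq R$. The next result is contained in \cite{H1} and \cite{Asch} if $T$ supports a normal subsystem.

\begin{mprop}\label{FocProp}
Let $R$ be $\foc(C_\F(T))$ or $\hyp(C_\F(T))$. Then $R$ is strongly closed in $\F$, and $C_\F(T)_R$ is a normal subsystem of $\F$.
\end{mprop}

In particular, if $\F$ is simple and $T\neq1$, then $C_S(T)$ is abelian and all morphisms in $C_\F(T)$ are inclusions.

\smallskip

As in \cite{H1}, subsystems $\F_1$ and $\F_2$ over $S_1$ and $S_2$ are said to \emph{centralize each other} if $\F_1\subseteq C_\F(S_2)$ and $\F_2\subseteq C_\F(S_1)$. Once Theorem~\ref{MainCSE} is known, the definition of $C_\F(\E)$ used in \cite{Sem} and \cite{H1} carries over.

\begin{mtheorem}\label{MainCFE}
Let $\E$ be a saturated subsystem over $T$ which satisfies the conditions in Theorem~\ref{MainCSE}(c). Then $C_\F(\E):=C_\F(T)_{C_S(\E)}$ is saturated. A saturated subsystem of $\F$ centralizes $\E$ if and only if it lies in a $C_S(T)$-conjugate of $C_\F(\E)$. If $\E$ has the extension property, then $C_\F(\E)$ is normal in $C_\F(T)$ and is the largest saturated subsystem of $\F$ centralizing $\E$.
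\end{mtheorem}

The difficulty in Theorem~\ref{MainCSE} is that an $\F$-conjugate of an $\E$-essential subgroup may fail to be self-centralizing in $T$. The local subsystems of $\E$ then need not embed as normal subsystems in constrained subsystems of $\F$. However, every $\E$-essential subgroup contains $Z(T)$, and the following theorem shows that this is enough.

\begin{mtheorem}\label{MainZ}
The subgroup $C_S(T)$ is strongly closed in $C_\F(Z(T))$.
\end{mtheorem}

The closest earlier results concern rigid automorphisms of linking systems, which are inner at odd primes; see Glauberman and Lynd \cite{GL}. If $p$ is odd and $T$ supports a normal subsystem $\F_0$, this leads to the factorization $C_S(T)=Z(T)C_S(\F_0)$, and hence to Theorem~\ref{MainZ} in that case. The factorization fails for $p=2$, already for $\Alt(6)\unlhd\Sym(6)$. In the same example, $\E=\F_T(T)$ shows that $C_S(\E)$ need not be strongly closed in $\F$ when $\E$ is not normal. Our proof of Theorem~\ref{MainZ} uses the local $C(G,T)$-theorem \cite{BHS} to reduce to a configuration at the prime $2$. There we construct an element of $Z(T)$ which is not central.

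\smallskip

It is natural to ask whether every saturated subsystem has a centralizer, at least up to conjugacy and after a suitable choice of representative. The answer is negative for every isomorphism type outside the case treated by Puig.

\begin{mtheorem}\label{MainNo}
Let $\E$ be a saturated fusion system over a $p$-group $T$ with $\E\neq\F_T(T)$. Then there are a finite group $G$ and $S\in\Syl_p(G)$ such that $\E\subseteq\F:=\F_S(G)$, $T$ is fully $\F$-normalized, and $C_S(T)$ has subgroups $X_1,X_2$ of order $p$ with the following properties:
\begin{itemize}
\item[(a)] $\E\subseteq C_\F(X_i)$ for $i=1,2$.
\item[(b)] If $X\leq S$ contains $\F$-conjugates of both $X_1$ and $X_2$, then $C_\F(X)$ has no subsystem isomorphic to $\E$.
\end{itemize}
\end{mtheorem}

The $2$-fusion system of $\Alt(6)$ has the extension property in every embedding. So strong closure of $T$ cannot be dropped from Theorem~\ref{MainCSE}(a). We do not know whether weak closure would suffice.

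\section{Background}

\textbf{In Sections 2, 3 and 5--7, $\F$ is a saturated fusion system over $S$, the subgroup $T$ is strongly closed in $\F$, and $Y:=C_S(T)$.}

\smallskip

Our terminology is that of \cite[Part~I]{AKO}, but maps are written exponentially and composed from left to right. Essential subgroups are fully normalized by definition. We use coprime action, the Sylow and extension axioms \cite[Proposition~I.2.5]{AKO}, and the following facts.

\begin{itemize}
\item For $P\leq S$ there is $\chi\in\Hom_\F(N_S(P),S)$ with $P^\chi$ fully normalized \cite[Lemma~I.2.6]{AKO}.
\item (Alperin's fusion theorem.) Every morphism is a composite of restrictions of automorphisms of $S$ and of essential subgroups \cite[Section~I.3]{AKO}.
\item If $P$ is fully centralized and $K\leq\Aut_S(P)$, then the $K$-normalizer $N_\F^K(P)$ is saturated \cite[Proposition~I.5.2, Theorem~I.5.5]{AKO}.
\item Let $W$ be fully normalized. Then $N_{N_\F(W)}(WC_S(W))$ is the fusion system of a finite group $G$ with Sylow subgroup $N_S(W)$, in which $W$ is normal and $WC_S(W)$ is normal and self-centralizing \cite[Theorem~III.5.10]{AKO}. By the extension axiom, $\Aut_G(W)=\Aut_\F(W)$. We call $G$ a \emph{model at $W$}.
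\item We have $\foc(\F)=\hyp(\F)[S,S]$. If $\hyp(\F)\leq R\leq S$, then $\F_R$ is saturated, and it is normal in $\F$ if $R\unlhd S$ \cite[Lemma~I.7.2, Theorem~I.7.4]{AKO}.
\item Suppose $\F_2\unlhd\F_1\unlhd\F$, where $\F_1$ is a subsystem over $S_1$. If $\F_2$ is invariant under $\Aut_\F(S_1)$, then $\F_2\unlhd\F$ \cite[(7.4)]{Asch}.
\end{itemize}

We also need the local $C(G,T)$-theorem of Bundy, Hebbinghaus and Stellmacher, which for $p=2$ goes back to Aschbacher. The following is part of \cite[Definition~1.4, Theorem~1.5, Corollary~1.6]{BHS}.

\begin{theorem}\label{CGT}
Let $M$ be a finite group with $C_M(O_p(M))\leq O_p(M)$, and let $N\in\Syl_p(M)$. Let $C(M,N)$ be generated by the normalizers in $M$ of the non-trivial characteristic subgroups of $N$. If $C(M,N)\neq M$, then there are pairwise commuting subgroups $E_1,\dots,E_r$, permuted by $M$, with $M=C(M,N)E_1\cdots E_r$. Each $E=E_i$ satisfies $E=O^p(E)$ and one of the following:
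\begin{itemize}
\item[(i)] $E/O_p(E)\cong SL_2(q)'$ for a power $q>2$ of $p$, and the non-central chief factors of $E$ in $O_p(E)$ are natural modules.
\item[(ii)] $p=2$, $E/O_2(E)\cong\Alt(m)$ with $m\geq3$ odd, and $E$ has exactly one non-central chief factor in $O_2(E)$. This factor is the natural module of dimension $m-1$.
\end{itemize}
\end{theorem}

Let $\mathcal{Q}$ be the set of essential subgroups of $\F$ which do not contain $T$. For $Q\in\mathcal{Q}$, let $L_Q$ be the normal closure of $\Aut_T(Q)$ in $\Aut_\F(Q)$. Note that $N_T(Q)\not\leq Q$ and $[Q,L_Q]\leq Q\cap T$.

\begin{lemma}\label{Essential}
Let $Q\in\mathcal{Q}$ and $P:=Q\cap T$. Then $Y\leq C_S(P)\leq Q$, and $P$ is fully centralized.
\end{lemma}

\begin{proof}
The centralizers of $Q/P$ and of $P$ in $\Aut_\F(Q)$ are normal subgroups. Their intersection is a $p$-group, so it lies in $\Inn(Q)$. Hence their images $A_1$ and $A_2$ in $\Out_\F(Q)$ commute. We have $A_1\cap\Out_S(Q)\neq1$, as $N_T(Q)\not\leq Q$.

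Suppose $C_S(P)\not\leq Q$. Since $Q$ normalizes $C_S(P)$, it follows that $A_2\cap\Out_S(Q)\neq1$. A strongly $p$-embedded subgroup $H\geq\Out_S(Q)$ of $\Out_\F(Q)$ then contains $A_1$. It also contains the normalizer of $A_1\cap\Out_S(Q)$, so the Frattini argument gives $H=\Out_\F(Q)$, which is absurd.

Now choose $\chi\in\Hom_\F(N_S(P),S)$ with $P^\chi$ fully normalized. As $N_S(Q)\leq N_S(P)$, we have $Q^\chi\in\mathcal{Q}$. Thus $C_S(P^\chi)=C_Q(P)^\chi$ by the first part, and $P$ is fully centralized.
\end{proof}

Parts (b) and (c) of the next lemma are known; see \cite[Theorem~II.5.12]{AKO} and \cite[Lemma~1.10]{Ol}.

\begin{lemma}\label{Generation}
\begin{itemize}
\item[(a)] Every morphism in $\F$ is a composite of morphisms in $N_\F(T)$ and restrictions of elements of the groups $L_Q$, $Q\in\mathcal{Q}$.
\item[(b)] For $\phi\in\Hom_\F(U,S)$ there is $\psi\in\Hom_\F(UT,S)$ with $u^\phi\in u^\psi T$ for all $u\in U$.
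\item[(c)] $TY$ is strongly closed in $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Q\in\mathcal{Q}$, the group $\Aut_\F(Q)$ is the product of $L_Q$ and the normalizer of $L_Q\cap\Aut_S(Q)$. The elements of this normalizer extend to $QN_T(Q)>Q$. So (a) follows from Alperin's fusion theorem by downward induction on the order of the domain. Since $L_Q$ acts trivially modulo $T$, (a) implies (b). If $U\leq TY$, then $UT=TC_{UT}(T)$ is mapped into $TY$ by $\psi$. This gives (c).
\end{proof}

\section{The proof of Proposition~\ref{FocProp}}

\begin{lemma}\label{FocLemma}
Let $P\leq T$ be fully centralized with $C_T(P)\leq P$. Then $N_T(P)$ centralizes $\foc(C_\F(P))$.
\end{lemma}

\begin{proof}
Put $T_1:=N_T(P)$ and $\G:=N_\F^K(P)$, where $K=\Aut_T(P)$. Then $\G$ is saturated over $T_1C_S(P)$, and $T_1$ is strongly closed in $\G$. If $P\leq U\leq T_1$, then a $p'$-element of $\Aut_\G(U)$ centralizes $P$. As $C_U(P)\leq P$, it also centralizes $U/P$, and so it is trivial.

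Let $Q$ be essential in $\G$. Then $P\leq Q$, so by the above the centralizer of $Q/(Q\cap T_1)$ in $\Aut_\G(Q)$ is a normal $p$-subgroup. Hence $\Aut_{T_1}(Q)\leq\Inn(Q)$, which forces $T_1\leq Q$. Thus $T_1$ is normal in $\G$.

A $p'$-element $\psi\in\Aut_{C_\F(P)}(U)$ therefore extends to a $p'$-element of $\Aut_\G(UT_1)$, and the latter is trivial on $T_1$. It follows that $[U,\psi]$ centralizes $T_1$. So $\hyp(C_\F(P))$ centralizes $T_1$. Finally, $[C_S(P),T_1]\leq C_T(P)\leq P$. By the Three Subgroup Lemma, $[C_S(P),C_S(P)]$ centralizes $T_1$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FocProp}]
The subsystem $C_\F(T)$ is normal in $N_\F(T)$, for instance by \cite[Theorem~2]{H1} applied to $\F_T(T)$. The subsystem $\D:=C_\F(T)_R$ is normal in $C_\F(T)$ and invariant under its automorphisms. Hence $\D\unlhd N_\F(T)$. In particular, $R$ is strongly closed in $N_\F(T)$.

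Let $Q\in\mathcal{Q}$ and $P:=Q\cap T$. By Lemma~\ref{Essential}, $\Aut_\F(Q)$ acts on $C_S(P)=C_Q(P)$, and hence on $C_\F(P)$ and its focal subgroup. By Lemmas~\ref{Essential} and \ref{FocLemma}, $\Aut_T(Q)$ centralizes $\foc(C_\F(P))$. So $L_Q$ does too, and in particular it centralizes $R$.

By Lemma~\ref{Generation}(a), $R$ is now strongly closed in $\F$, and every $\F$-morphism between subgroups of $R$ lies in $N_\F(T)$. Thus $\D$ is $\F$-invariant. The extension property for $\D$ passes from $N_\F(T)$ to $\F$, as both are fusion systems over $S$.
\end{proof}

\section{Four-groups which split off their centralizers}

The following lemma produces the central element needed in the proof of Theorem~\ref{MainZ}. Dihedral normal closures as in Step~2 are familiar from the study of essential subgroups at the prime $2$; cf.\ \cite{AOV}. We regard four-groups as dihedral.

\begin{lemma}\label{TwoGroup}
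Let $V$ be a four-subgroup of a finite $2$-group $S$, and set $P:=C_S(V)$ and $N:=N_S(V)$. Suppose that $N_S(P)=N\neq P$, and that there is a homomorphism $\pi\colon P\to V$ which is the identity on $V$. Then $Z(S)\cap\gen{V^S}$ is not contained in the kernel of $\pi$.
\end{lemma}

\begin{proof}
Write $V=\gen{z,v}$, where $z$ is the involution of $V$ fixed by $N$. Since $\Phi(P)\leq\ker\pi$, we have $z\notin\Phi(P)$. The equality $N_S(P)=N$ has two consequences:
\begin{itemize}
\item[(1)] If $P$ centralizes $V^g$, where $g\in S$, then $g\in N$.
\item[(2)] If $A\leq S$ is normalized by $P$ and $A\not\leq P$, then $z\in[V,A]\leq A$.
\end{itemize}
Indeed, in (1) we have $P=P^g$, and in (2) the group $N_A(P)$ contains an element of $N\setminus P$.

\smallskip

\emph{Step~1:} We show that $W:=\gen{z^S}$ is abelian and lies in $P$. Let $A$ be a maximal abelian normal subgroup of $S$. If $A\leq P$, then $V\leq C_S(A)=A$. Otherwise $z\in A$ by (2). So $W\leq A$ in both cases. If $W\not\leq P$, then $z\in[W,S]$ by (2). This gives $W=[W,S]$, which is impossible.

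\smallskip

\emph{Step~2:} We show that $\gen{V^U}$ is dihedral of order $4|U:N|$ whenever $N\leq U\leq C_S(z)$. Note that such a group has exactly $|U:N|$ four-subgroups, which must then be the $U$-conjugates of $V$.

The case $U=N$ is clear. Otherwise take $U_0\geq N$ of index $2$ in $U$ and $s\in U\setminus U_0$. By induction, $\Delta:=\gen{V^{U_0}}^s$ is a dihedral normal subgroup of $U_0$ of order $4|U_0:N|$, with $z\in Z(\Delta)$. Its elements of order $4$ square to $z$, so $\Delta\cap P$ is elementary abelian. If $\Delta\cap P$ is a four-group, then it equals $V^{us}$ for some $u\in U_0$, and $[\Delta\cap P,P]\leq\gen{z}\cap\Phi(P)=1$. This contradicts (1). Hence $\Delta\cap P=\gen{z}$.

So $\Delta V$ has order $4|U:N|$, and $C_{\Delta V}(v)=V$. A non-abelian $2$-group with an element whose centralizer has order $4$ is dihedral, semidihedral or quaternion \cite[III.14.23, III.11.9]{Hup}. Being generated by involutions, $\Delta V$ is dihedral. Thus $V$ has $|U_0:N|$ conjugates under $\Delta$, and these are all its $U_0$-conjugates. It follows that $\gen{V^U}=\Delta V$.

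\smallskip

\emph{Step~3:} We show that $z^g\in\Phi(P)$ if $z^g\neq z$ and $[z^g,P]=1$. Put $\Delta:=\gen{V^{C_S(z)}}^g$. This dihedral group is normalized by $P\leq C_S(z^g)$, and it is centralized by $W$ by Step~1. If $\Delta\not\leq P$, then (2) gives $\gen{z,z^g}\leq Z(\Delta)$, so that $\Delta=\gen{z,z^g}\leq P$ after all. Hence $\Delta\leq P$. If $\Delta$ is non-abelian, then $z^g\in\Phi(\Delta)\leq\Phi(P)$. Otherwise $\Delta=V^g$ with $g\notin N$, and (1) yields $\gen{z^g}=[\Delta,P]\leq\Phi(P)$.

\smallskip

Now let $\zeta\in Z(S)$ be the product of all $S$-conjugates of $z$. The map $\pi$ is constant on $P$-orbits, so orbits of even length contribute trivially to $\zeta^\pi$. By Step~3, $\zeta^\pi=z\neq1$.
\end{proof}

\section{The proof of Theorem~\ref{MainZ}}

Since $Z(T)\unlhd S$, the subsystem $C_\F(Z(T))$ is saturated, and its Sylow subgroup contains $TY$. We may therefore replace $\F$ by this subsystem.

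\smallskip

\textbf{In this section we assume that $Z(T)\leq Z(\F)$.}

\smallskip

Call $W\leq S$ \emph{bad} if $Y\leq W$ and $Y$ is not invariant under $\Aut_\F(W)$. By Lemma~\ref{Essential}, every essential subgroup $Q$ contains $T$ or $Y$. If $T\leq Q$, then $Q\cap Y=C_Q(T)$ is $\Aut_\F(Q)$-invariant. So by Alperin's fusion theorem, it suffices to prove that there are no bad subgroups.

We begin with an averaging argument. Together with the use of Thompson subgroups below, it is in the spirit of Glauberman's work on weakly closed elements; cf.\ \cite{GL}.

\begin{lemma}\label{Norm}
Let $G$ be a finite group with a Sylow $p$-subgroup $N\leq S$ such that $\F_N(G)\subseteq\F$, and let $Q$ be a normal $p$-subgroup of $G$ containing $Y$. Set $T_1:=N\cap T$, $L:=\gen{T_1^G}$ and $D:=Z(Q\cap T)$. Suppose $N_G(T_1)\leq N_G(Y)\neq G$. Then there is $1\neq d\in D$ which is centralized by $N_L(Y)$ and satisfies $\prod_l d^l=1$, where $l$ runs over a right transversal of $N_L(Y)$ in $L$.
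\end{lemma}

\begin{proof}
The subgroup $T_1$ is strongly closed in $N$ with respect to $G$, so $G=N_G(T_1)L$ by the Frattini argument. Hence $L=\gen{T_1^L}$, and $L$ does not normalize $Y$. Also $[Q,L]\leq Q\cap T$. Thus $[Y,N_L(Y)]\leq Y\cap T=Z(T)\leq Z(G)$, and we obtain a homomorphism
\[f\colon N_L(Y)\to\Hom(Y,Z(T)),\qquad l\mapsto(y\mapsto[y,l]).\]
It takes values in an abelian $p$-group and is trivial on $T_1$.

Let $a,b\in N\cap L$ be conjugate in $L$. By Lemma~\ref{Generation}(b), applied to $\F_{N\cap L}(L)$, we have $b\in a^gT_1$ for some $g\in N_L(T_1)$. So $a^f=b^f$. By the focal subgroup theorem, $f|_{N\cap L}$ extends to a homomorphism on $L$, which is trivial as $L=\gen{T_1^L}$. Since $N\cap L\in\Syl_p(N_L(Y))$, the map $f$ is trivial. In other words, $N_L(Y)$ centralizes $Y$.

Choose $y\in Y$ not centralized by $L$. We have $[y,L]\leq T\cap C_Q(Q\cap T)=D$, so $D\gen{y}$ is abelian and $L$-invariant. The index $n:=|L:N_L(Y)|$ is prime to $p$. Hence there is a unique $c\in D\gen{y}$ with $c^n=\prod_l y^l$. It is centralized by $L$ and congruent to $y$ modulo $D$. Take $d:=yc^{-1}$.
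\end{proof}

\begin{lemma}\label{NotNormal}
No bad subgroup is normal in $S$.
\end{lemma}

\begin{proof}
Let $Q\unlhd S$ be bad, and let $G$ be a model at $Q$. Since $N_G(T)$ normalizes $C_Q(T)=Y$, Lemma~\ref{Norm} applies with $N=S$. The element $d$ is centralized by $T$, so $d\in Z(T)\leq Z(G)$. Then $1=\prod_l d^l=d^n$ with $n$ prime to $p$, contrary to $d\neq1$.
\end{proof}

For $U\leq S$, let $\A(U)$ be the set of abelian subgroups of $U\cap T$ of maximal order, and set $J(U):=\gen{\A(U)}$. Put $\kappa(U):=(|A|,|J(U)|)$, where $A\in\A(U)$, and order these pairs lexicographically. The function $\kappa$ is constant on $\F$-conjugacy classes. If $U_1\leq U_2$, then $\kappa(U_1)\leq\kappa(U_2)$, with equality exactly when $J(U_1)=J(U_2)$.

\smallskip

\textbf{Suppose from now on that bad subgroups exist, and let $\kappa_0$ be the largest value of $\kappa(N_S(W))$ with $W$ bad.}

\begin{lemma}\label{Move}
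Let $W$ be bad with $\kappa(N_S(W))=\kappa_0$, and let $\chi\in\Hom_\F(N_S(W),S)$. Then $W^\chi$ is bad and $\kappa(N_S(W^\chi))=\kappa_0$.
\end{lemma}

\begin{proof}
We first show that $\kappa(Q)<\kappa_0$ for every bad $Q$. Put $P:=Q\cap T$. By Lemma~\ref{Generation}(c), $\Aut_\F(Q)$ normalizes $Q\cap TY=PY$, and hence $C_{PY}(P)=Z(P)Y$. As $Z(P)\leq J(Q)$, it normalizes $J(Q)Y$, which is therefore bad. This subgroup is normalized by $N_1:=N_S(J(Q))$, so $N_1\neq S$ by Lemma~\ref{NotNormal}. Since $N_S(N_1)>N_1$ normalizes $J(N_1)$, we have $J(N_1)\neq J(Q)$. Thus $\kappa(Q)<\kappa(N_1)\leq\kappa_0$.

If $Y^\chi\neq Y$, decompose $\chi$ by Alperin's fusion theorem. The first automorphism which moves $Y$ is defined on a bad subgroup containing an $\F$-conjugate of $N_S(W)$. This contradicts the first paragraph. So $Y^\chi=Y$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainZ}]
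Among the bad subgroups $W$ with $\kappa(N_S(W))=\kappa_0$, choose one for which $N:=N_S(W)$ has maximal order. By Lemmas~\ref{NotNormal} and \ref{Move}, $N\neq S$ and $W$ is fully normalized. In a model at $W$, let $M\geq N$ be a subgroup which is minimal subject to not normalizing $Y$. Set
\[M_0:=N_M(Y),\quad Q:=O_p(M),\quad K:=O^p(M),\quad D:=Z(Q\cap T).\]
Every proper subgroup of $M$ containing $N$ lies in $M_0$. As $WC_S(W)\leq Q$, the subgroup $Q$ is $\F$-centric and $C_M(Q)\leq Q$. Moreover $Q$ is bad, so $N_S(Q)=N$. We reach a contradiction in six steps.

\smallskip

\emph{Step~1:} We establish the following properties.
\begin{itemize}
\item[(1)] If $H\unlhd M$ and $K\not\leq H$, then $H\leq M_0$ and $H\cap N\leq Q$.
\item[(2)] $[Q,K]\leq T$, and $K\cap M_0$ fixes a non-zero vector in some non-central $K$-composition factor $X$ of $D$.
\item[(3)] If $O\leq Q$ is normalized by $M$ and by $N_S(N)$, then $[O,K]=1$.
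\end{itemize}

In (1) we have $HN\neq M$, so $H\leq M_0$. By the Frattini argument $N_M(H\cap N)\not\leq M_0$, and thus $H\cap N\unlhd M$.

We have $T\not\leq Q$, since otherwise $Y=C_Q(T)\unlhd M$. So $N\cap T=N_T(Q)\not\leq Q$, and hence $N_M(N\cap T)\leq M_0$. Let $L$ and $d$ be as in Lemma~\ref{Norm} for $G=M$. By (1), $K\leq L$. Thus $[Q,K]\leq T$, and the transversal in that lemma may be chosen in $K$. Let $X$ be an irreducible quotient of the $K$-module $\gen{d^K}$. The image of $d$ in $X$ is non-zero and is fixed by $K\cap M_0$. It is not fixed by $K$, as $\prod_l d^l=1$ and the number of factors is prime to $p$. This proves (2).

Let $O$ be as in (3), and suppose $K$ does not centralize $O\cap T$. By (1), $C_N(O\cap T)=C_Q(O\cap T)$. This subgroup is normal in $M$ and contains $Y$, so it is bad. It is normalized by $N_S(N)>N$, contrary to the choice of $W$. Hence $[O,K,K]\leq[O\cap T,K]=1$, and (3) follows.

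\smallskip

\emph{Step~2:} We show that $p=2$ and describe $M/Q$. Let $O$ be the largest characteristic subgroup of $N$ which is normal in $M$, and put $\ov M:=M/O$. By (3), a $p'$-element of $C_M(Q/O)$ centralizes $Q$ and so is trivial. Thus $C_{\ov M}(\ov Q)\leq\ov Q$. No non-trivial characteristic subgroup of $\ov N$ is normal in $\ov M$, so $C(\ov M,\ov N)\leq\ov{M_0}$.

Let $E_1,\dots,E_r\leq\ov M$ be as in Theorem~\ref{CGT}. Some $E_i$ is not contained in $\ov{M_0}$, and by (1) the product of its conjugates is $\ov K$. The $E_j$ are non-abelian and commute pairwise. Hence $N$ permutes them transitively and $\ov K=E_1\cdots E_r$. We have $[O,K]=1$ and $[\ov Q,\ov K]\leq O_p(\ov K)=\prod_iO_p(E_i)$. So each non-central $K$-composition factor of $Q$ is a natural module for one $E_i$ and is centralized by the others. In case (ii), there is one such factor for each $i$.

Suppose that case (i) holds. If $p$ is odd, then the preimage of $Z(KQ/Q)$ lies in $M_0$ by (1), so an element of $K\cap M_0$ acts as $-1$ on $X$. If $p=2$, then $q\geq4$ and $N\cap K\not\leq Q$. So $N_K(N\cap K)\leq M_0$, and this group contains an element acting on $X$ with eigenvalues $\lambda^{\pm1}\neq1$. Both possibilities contradict (2). Hence $p=2$ and case (ii) holds.

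Let $U$ be a chief factor of $M$ in $D$ with $[U,K]\neq1$. By Clifford's theorem, $U$ is the direct sum of the $r$ natural modules, so $KQ/Q\cong\Alt(m)^r$ acts faithfully on $U$. By (1), $C_M(U)/Q$ has odd order. It therefore lies in $KQ/Q$ and is trivial. Thus $M/Q$ embeds in the normalizer $\Sym(m)\wr\Sym(r)$ of $\Alt(m)^r$ in $GL(U)$.

In other words, $M$ acts with kernel $Q$ on a disjoint union $\Omega$ of sets $\Omega_1,\dots,\Omega_r$ of size $m$, and $U$ is the module of subsets meeting each $\Omega_i$ in an even number of points. As $m^r$ is odd, $N$ stabilizes a set $\Omega_0=\{\omega_1,\dots,\omega_r\}$ with $\omega_i\in\Omega_i$. The pairs $\{a,\omega_i\}$ with $a\in\Omega_i\setminus\Omega_0$ form a basis of $U$. So $U$ is the permutation module for $N$ on $\Omega\setminus\Omega_0$.

\smallskip

\emph{Step~3:} Set $J:=J(N)$. We show that $J\not\leq Q$ and that $AQ/Q$ is generated by transpositions of $\Omega\setminus\Omega_0$ for every $A\in\A(N)$. If $J\leq Q$, then $D\leq J(Q)=J\unlhd M$, which contradicts (2) and (3).

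Let $A\in\A(N)$ have orbits of lengths $k_1,k_2,\dots$ on $\Omega\setminus\Omega_0$. Since $(A\cap Q)D$ is an abelian subgroup of $N\cap T$, we have $|D:A\cap D|\leq|AQ/Q|$. As $A$ is abelian, it follows that
\[\prod_j2^{k_j-1}=|U:C_U(A)|\leq|D:A\cap D|\leq|AQ/Q|\leq\prod_jk_j.\]
Hence $k_j\leq2$ for all $j$, and equality holds throughout. This proves the claim. The transpositions in question stabilize each $\Omega_i$, and so they fix $\Omega_0$ pointwise.

\smallskip

\emph{Step~4:} We construct a four-group $V$. Fix $A\in\A(N)$ and $t\in A$ such that $t$ induces a transposition $(a,b)$, say with $a,b\in\Omega_1\setminus\Omega_0$. Let $\theta\in K$ be an element of order $3$ inducing $(a,b,\omega_1)$. The stabilizer of $\Omega_0$ lies in $M_0$, and together with $\theta$ it generates $M$. So $\theta\notin M_0$.

By Step~2, $|Q:C_Q(\theta)|=4$ and $V:=[D,\theta]$ is a four-group. Hence $Q=VC_Q(\theta)$ and $V=[Q,\theta]\unlhd Q$. Since $\theta$ is irreducible on $V$, we get $V\leq Z(Q)$.

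Distinct transpositions in the $2$-group $JQ/Q$ are disjoint. So each element of $J$ centralizes or inverts $\theta Q$, and $t$ inverts it. Thus $J$ normalizes $O^2(Q\gen{\theta})=V\gen{\theta}$, and hence $V$. Moreover $C_J(V)=C_J(\theta Q)$ has index $2$ in $J$. It follows that $R_0:=QC_J(V)$ is normalized by $J$ and $\theta$, and that $[R_0,\theta]=V$.

We may therefore choose $R$ maximal with the following properties: $R_0\leq R\leq C_S(V)$, the group $J$ normalizes $R$, and conjugation by $\theta$ on $Q$ extends to an element $\theta_R\in\Aut_\F(R)$ of order $3$ with $[R,\theta_R]=V$. Then $R$ is bad and $\F$-centric, and $\kappa(N_S(R))=\kappa_0$. The image of $J$ in $\Out_\F(R)$ is generated by the involution $\tau$ induced by $t$.

\smallskip

\emph{Step~5:} We show that no two distinct conjugates of $\tau$ in $\Out_\F(R)$ generate a $2$-group, and that $V$ is $\Aut_\F(R)$-invariant.

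Let $\gamma\in\Aut_\F(R)$ be such that $B:=\gen{\Aut_J(R),\Aut_J(R)^\gamma}$ is a $2$-group. Choose $\chi\in\Hom_\F(N_S(R),S)$ with $R^\chi$ fully normalized. By the Sylow axiom, there is an $\F$-isomorphism $\delta\colon R\to R^\chi$ with $B^\delta\leq\Aut_S(R^\chi)$. By the extension axiom, both $\delta$ and $\gamma\delta$ extend to $RJ$. Lemma~\ref{Move} gives $\kappa(N_S(R^\chi))=\kappa_0=\kappa(J)$, so both extensions map $J$ onto $J(N_S(R^\chi))$. Hence $\Aut_J(R)^\gamma=\Aut_J(R)$, which proves the first claim. By Sylow's theorem in dihedral groups, the product of any two conjugates of $\tau$ now has odd order.

The group $\Out_\F(R)$ acts on $Z:=Z(R)\cap T$, which contains $V$. The subgroup $C_A(V)$ lies in $R$ and has index $2$ in $A$. As $C_A(V)Z$ is an abelian subgroup of $N_T(R)$, its order is at most $|A|$. So $|Z:Z\cap A|\leq2$. Therefore $|Z:C_Z(\tau)|=2$, and $[Z,\tau]=[V,t]$ has order $2$.

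Let $\tau_1$ be any conjugate of $\tau$. It centralizes some involution $v\in V$, and some $\gen{\theta_R}$-conjugate $\tau_2$ of $\tau$ satisfies $[Z,\tau_2]=\gen{v}$. The group $\gen{\tau_1,\tau_2}$ centralizes $v$ and induces a $2$-group on $Z/\gen{v}$. Since $\tau_1\tau_2$ has odd order, it acts trivially on $Z$. Thus $[Z,\tau_1]=\gen{v}\leq V$. So $V$ is generated by the groups $[Z,\tau_1]$, and the second claim follows.

\smallskip

\emph{Step~6:} We show that $R=C_S(V)$ and obtain the contradiction. Let $\Gamma$ be the group of elements of $\Aut_\F(R)$ which are trivial on $V$ and on $R/V$. By Step~5, it is a normal $2$-subgroup, and its image in $\Out_\F(R)$ is centralized by all conjugates of $\tau$. Hence $[\Gamma,\sigma]\leq\Inn(R)$, where $\sigma:=[c_t,\theta_R]$ and $c_t$ denotes conjugation by $t$ on $R$. Now $\sigma$ is trivial on $R/V$ and has order $3$ on $V$. So it acts without fixed points on $\Gamma$, which embeds in $\Hom(R/V,V)$. Therefore $\Gamma=[\Gamma,\sigma]\leq\Inn(R)$.

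Put $R_1:=N_S(R)\cap C_S(V)$. Then $[\Aut_{R_1}(R),\theta_R]\leq\Gamma\leq\Inn(R)$. As $R$ is centric, $\theta_R$ extends to some $\theta_1\in\Aut_\F(R_1)$ which is trivial on $R_1/R$. Since $\theta_1^3$ is a $2$-element, we may take $\theta_1$ of order $3$. Then $[R_1,\theta_1]=[R,\theta_R]=V$. As $J$ normalizes $R_1$, the maximality of $R$ gives $R_1=R$. Hence $R=C_S(V)$.

By Step~5, $N_S(R)=N_S(V)$, and this group contains $t\notin R$. Also $R=V\times C_R(\theta_R)$. Lemma~\ref{TwoGroup}, applied to the projection onto $V$, yields an element of $Z(S)\cap\gen{V^S}\leq Z(T)$ which is moved by $\theta_R$. This contradicts $Z(T)\leq Z(\F)$.
\end{proof}

\section{The centralizer of $\E$ in $S$}

\textbf{We no longer assume that $Z(T)$ is central. Let $\E$ be a saturated subsystem of $\F$ over $T$, and define $\X$ as in Theorem~\ref{MainCSE}.}

\smallskip

The group $L$ in the next proof is adapted from the proof of \cite[Proposition~4.4]{H1}, which treats weakly closed subgroups of $Y$. Theorem~\ref{MainZ} allows us to treat all subgroups of $Y$.

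\begin{lemma}\label{LocalP}
Let $Z(T)\leq P\leq T$, and let $\Lambda\leq\Aut_\F(P)$ satisfy $\Lambda=\gen{\Aut_T(P)^\Lambda}$. Then there is a subgroup $Y_P\leq Y$ such that, for $X\leq Y$, we have $\Lambda\subseteq C_\F(X)$ if and only if $X\leq Y_P$. Moreover, $Y_P$ contains every weakly $\F$-closed subgroup of $Y$.
\end{lemma}

\begin{proof}
Choose $\chi\in\Hom_\F(N_S(P),S)$ with $Q:=P^\chi$ fully normalized, and put $N:=N_T(P)^\chi\leq T$. Let $\Gamma$ be the group of those elements of $\Aut_\F(QC_S(Q))$ which restrict to an element of $\Lambda^\chi$. Let $L$ be the normal closure of $\Aut_N(QC_S(Q))$ in $\Gamma$. By the extension axiom, restriction maps $\Gamma$ onto $\Lambda^\chi$. So it maps $L$ onto $\Lambda^\chi$ as well. Set
\[Y_P:=\{y\in Y\colon [y^\chi,L]=1\}.\]
Then $\Lambda\subseteq C_\F(Y_P)$. Moreover, a subgroup $X\leq Y$ lies in $Y_P$ as soon as $N$ centralizes $X^{\chi\gamma}$ for all $\gamma\in\Gamma$. This holds if $X$ is weakly closed, since then $X^{\chi\gamma}=X$.

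Suppose now that $\Lambda\subseteq C_\F(X)$, and let $\gamma\in\Gamma$. Write $\gamma|_Q=\alpha^\chi$ with $\alpha\in\Lambda$, and extend $\alpha$ to $\beta\in\Aut_\F(PX)$ acting trivially on $X$. Then $\psi:=\beta^{-1}\chi\gamma\in\Hom_\F(PX,S)$ agrees with $\chi$ on $P$, and $X^\psi=X^{\chi\gamma}$.

As $Z(T)$ is fully centralized, the inverse of $\chi|_{Z(T)}$ extends to some $\mu\in\Hom_\F(C_S(Z(T)^\chi),S)$. Both $\psi\mu$ and $(\chi|_{PY})\mu$ are morphisms in $C_\F(Z(T))$. By Theorem~\ref{MainZ}, $X^{\psi\mu}\leq Y=Y^{\chi\mu}$. So $X^{\chi\gamma}$ lies in $Y^\chi$, which is centralized by $N$. Hence $X\leq Y_P$.
\end{proof}

\begin{lemma}\label{LocalT}
Let $\alpha\in\Aut_\F(TY)$ be a $p'$-element with $[Y,\alpha]\leq Z(T)$. Then $\foc(C_\F(T))\leq C_Y(\alpha)$. For $X\leq Y$, the map $\alpha|_T$ lies in $C_\F(X)$ if and only if $X\leq C_Y(\alpha)$.
\end{lemma}

\begin{proof}
We have $Y=A\times C_Y(\alpha)$ with $A:=[Z(T),\alpha]$. The map $f\colon Y\to A$, $y\mapsto[y,\alpha]$, is a homomorphism with kernel $C_Y(\alpha)$.

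Let $Q$ be $Y$ or an essential subgroup of $C_\F(T)$. Then $Q=A\times C_Q(\alpha)$ is $\alpha$-invariant. For $\psi\in\Aut_{C_\F(T)}(Q)$, the commutator $[\psi,\alpha|_Q]$ lies in $\Aut_{C_\F(T)}(Q)$ and is trivial on $A$ and $Q/A$. Such automorphisms form a normal $p$-subgroup, so they lie in $\Aut_Y(Q)$. Hence they normalize $C_Q(\alpha)$ and are trivial. Thus $\psi$ commutes with $\alpha|_Q$, and $u^{\psi f}=u^{f\psi}=u^f$ for all $u\in Q$. By Alperin's fusion theorem, $f$ is constant on $C_\F(T)$-conjugacy classes. This proves the first assertion.

Suppose that $\alpha|_T$ extends to $\beta\in\Aut_\F(TX)$ acting trivially on $X$. Then $\beta^{-1}\alpha$ is trivial on $T$ and maps $x\in X$ to $x\cdot x^f$. So these two elements have the same image under $f$, and $x^f\in A\cap\ker f=1$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainCSE}]
Let $P$ be essential in $\E$. Then $Z(T)\leq P$ and $\Aut_T(P)\in\Syl_p(\Aut_\E(P))$. So Lemma~\ref{LocalP} applies to $\Lambda=O^{p'}(\Aut_\E(P))$. Let $Y_\E$ be the intersection of $Y$ with all the resulting subgroups $Y_P$. By Lemma~\ref{Generation}(a), applied to $\E$, these groups $\Lambda$ generate $\E$ together with $\Aut_\E(T)$. This proves (b). By Proposition~\ref{FocProp}, $Y_\E$ contains $\foc(C_\F(T))$, and so $Y_\E\unlhd Y$.

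\smallskip

Suppose $\E$ has the extension property. The group $\Aut_\E(T)$ is generated by $\Inn(T)$ and its $p'$-elements, and each of the latter has an extension $\alpha$ as in Lemma~\ref{LocalT}. By (b) and that lemma, the intersection of $Y_\E$ with the groups $C_Y(\alpha)$ is the largest member of $\X$, and it contains $\foc(C_\F(T))$. This proves (a).

\smallskip

In (c), it is clear that (ii) implies (i). Assume (i) and put $R:=\hyp(C_\F(T))$. Let $\Gamma$ be the group of elements of $\Aut_\F(TY)$ which are trivial on $R$ and restrict to an element of $\Aut_\E(T)$. Every element of $\Aut_\E(T)$ extends to some $\beta\in\Aut_\F(TR)$ which is trivial on $R$. Since $\beta$ commutes with $\Aut_Y(TR)$ and $TR\unlhd S$, it extends further to an element of $\Gamma$. So $\Gamma$ maps onto the $p'$-group $\Out_\E(T)$.

A $p'$-element $\gamma$ in the kernel of this map is trivial on $T$. Hence $[Y,\gamma]\leq R$, and so $\gamma=1$. By the Schur--Zassenhaus theorem, the kernel has a complement $K$. Put $Y_0:=C_Y(K)\geq R$. As $\Aut_\E(T)=\Inn(T)K|_T$, we have $\Aut_\E(T)\subseteq C_\F(Y_0^y)$ for all $y\in Y$.

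Conversely, let $X\leq Y$ with $\Aut_\E(T)\subseteq C_\F(X)$. Then $k|_X$ is a morphism in $C_\F(T)$ for every $k\in K$. By Alperin's fusion theorem and the definition of $R$, each such morphism agrees modulo $R$ with conjugation by an element of $Y$. So the centralizer of $XR/R$ in $(Y/R)\rtimes K$ supplements $Y/R$. By the Schur--Zassenhaus theorem, it contains a conjugate of $K$. Since $C_{Y/R}(K)=Y_0/R$, we get $X\leq Y_0^y$ for some $y\in Y$. By (b), and as $R\leq Y_\E\unlhd Y$, condition (ii) holds with $C_S(\E):=Y_0\cap Y_\E$.
\end{proof}

\section{The centralizer of $\E$ in $\F$}

With Theorem~\ref{MainCSE} in place, we can argue as at the end of the proof of \cite[Theorem~2]{H1}.

\begin{proof}[Proof of Theorem~\ref{MainCFE}]
Since $\hyp(C_\F(T))\leq C_S(\E)$, the subsystem $C_\F(\E)$ is saturated. Let $\D$ be a saturated subsystem of $\F$ over $X$. It centralizes $\E$ precisely when $X\in\X$ and $\D\subseteq C_\F(T)$. Both conditions are invariant under conjugation by $Y$, and both hold if $\D\subseteq C_\F(\E)$.

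Conversely, suppose they hold. After conjugating in $Y$, we may assume $X\leq C_S(\E)$. By Alperin's fusion theorem and the Sylow axiom, $\D$ is generated over $X$ by the groups $O^p(\Aut_\D(P))$ with $P\leq X$. Hence $\D\subseteq C_\F(\E)$.

If $\E$ has the extension property, then $[Y,Y]\leq C_S(\E)$ by Theorem~\ref{MainCSE}(a). So $C_\F(\E)$ is normal in $C_\F(T)$ and equals each of its $Y$-conjugates.
\end{proof}

\section{Subsystems without a centralizer}

\textbf{In this section $\E$ is a saturated fusion system over a $p$-group $T$, and $\E\neq\F_T(T)$.}

\begin{proof}[Proof of Theorem~\ref{MainNo}]
By a theorem of Park \cite{Park}, there is a finite group $L$ containing $T$, not necessarily as a Sylow subgroup, with $\E=\F_T(L)$. Let $\Omega_1$ be the regular $L$-set. Let $\Omega_2$ be the disjoint union of the coset spaces of all cyclic $p'$-subgroups of $L$, including the trivial one. Put $\Omega:=\Omega_1\times\Omega_2$ and $H:=\Sym(\Omega)$.

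Letting $L$ act on the $i$-th coordinate only, we obtain embeddings $\rho_i\colon L\to H$ for $i=1,2$. Under both of them $T$ acts freely. After conjugating $\rho_2$ in $H$, we may thus assume that $\rho_1$ and $\rho_2$ agree on $T$, and we identify $T$ with its image. Set $L_i:=L^{\rho_i}$. The group $L_1$ acts freely on $\Omega$, whereas every $p'$-element of $L_2$ has a fixed point. So $L_1^a\cap L_2^b$ is a $p$-group for all $a,b\in H$.

Let $M$ be the direct sum of the permutation modules over $\mathbb{F}_p$ for $H$ on the cosets of $L_1$ and of $L_2$. Let $x_i\in M$ be a basis vector with stabilizer $L_i$. Put $G:=M\rtimes H$ and $X_i:=\gen{x_i}$, and choose $S\in\Syl_p(G)$ containing a Sylow $p$-subgroup of $N_G(T)$. Then $T$ is fully normalized in $\F=\F_S(G)$, and $X_i\leq C_M(T)\leq C_S(T)$. Moreover $\E=\F_T(L_i)\subseteq C_\F(X_i)$, which is (a).

Let $X$ be as in (b). Then $C_G(X)\leq M(L_1^a\cap L_2^b)$ for some $a,b\in H$. Hence all automorphisms in $C_\F(X)$ have $p$-power order. Since $\E\neq\F_T(T)$, Alperin's fusion theorem and the Sylow axiom show that $\E$ contains a non-trivial $p'$-automorphism. This proves (b).
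\end{proof}

\end{document}
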